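\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{defi}[prop]{Definition}
\newtheorem{fact}[prop]{Fact}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\title{A Short Proof of Herman's Positive Entropy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Berger and Turaev: a smooth area-preserving surface diffeomorphism with a non-hyperbolic periodic point is a $C^\infty$-limit of area-preserving diffeomorphisms with positive metric entropy. We write down a map of the cylinder which has positive metric entropy and is a composition of four shears. Such a composition can be realized exactly by iterates of a conservative map close to the identity, so no approximation error has to be repaired.
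\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(\M,\omega)$ be a surface with a smooth area form, and let $\Diff^\infty_\omega(\M)$ be the group of smooth diffeomorphisms preserving $\omega$. The \emph{maximal Lyapunov exponent} and the \emph{metric entropy} of $f\in\Diff^\infty_\omega(\M)$ are
\[
\lambda_f(z)=\limsup_{n\to\infty}\frac1n\log\|Df^n(z)\|,
\qquad
h_\omega(f)=\int_\M\lambda_f\,\omega .
\]
The norm comes from a Riemannian metric with area form $\omega$, so $\lambda_f\ge0$. On a compact surface of unit area, $h_\omega(f)$ is the Kolmogorov--Sinai entropy, by Pesin's formula \cite{Pe77}.

\begin{conj}[Herman \cite{He98}]\label{herman}
Every $C^\infty$-neighborhood of the identity of the disc contains an area-preserving diffeomorphism with positive metric entropy.
\end{conj}

Berger and Turaev deduced this conjecture from a more general result \cite[Theorem A]{BT19}. Our purpose is to give a short proof of that result.

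\begin{theo}[Berger--Turaev]\label{main}
Let $(\M,\omega)$ be any surface, and let $f\in\Diff^\infty_\omega(\M)$ have a non-hyperbolic periodic point $P$. Then every $C^\infty$-neighborhood of $f$ contains a map $\hat f\in\Diff^\infty_\omega(\M)$ with $h_\omega(\hat f)>0$.
\end{theo}

The map $\hat f$ that we construct equals $f$ outside any prescribed neighborhood of $P$, and $\lambda_{\hat f}>0$ almost everywhere on a non-empty open set. If $\M$ has a boundary, $P$ is understood to be an interior point, as in \cite{BT19}, where the proof begins by making $P$ elliptic. Conjecture \ref{herman} is the case $f=\id$.

The $C^r$-version, $1\le r<\infty$, for a map of a closed surface with an elliptic periodic point, follows as well. Indeed, such a map is a $C^r$-limit of smooth conservative maps \cite{Ze77}, and the elliptic point persists.

Besides calculus, the proof uses only two classical theorems of Birkhoff: the ergodic theorem and the finite-order normal form at an elliptic point. It is given in Sections \ref{s:proof}--\ref{s:spot}. Section \ref{s:history} compares it with earlier work.

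\section{Earlier results and sources of the ideas}\label{s:history}

\subsection{The proof of Berger and Turaev}
The argument of \cite{BT19}, also presented in \cite{Ar20}, starts from a chaotic island bounded by heteroclinic links. The island is obtained by surgery on an Anosov map, following Katok \cite{Ka79} and Przytycki \cite{Pr82}. This model is approximated by a composition of H\'enon-like maps \cite{Tu03}, which is in turn approximated by renormalized iterations near a flat homoclinic tangency \cite{GST07,GT10}. The approximations break the links. Restoring them requires a fixed point theorem in a function space, with a loss of derivatives, and then a smoothing argument.

None of these steps is needed below. We keep only the general plan, which is to find a chaotic model among the rescaled iterates of a perturbation. Our model can be realized exactly, so we never have to ask whether its entropy survives a perturbation.

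\subsection{Linked twist maps}
A linked twist map is a composition of twists supported in two crossing annuli. The non-uniform hyperbolicity of such maps goes back to Burton and Easton \cite{BE80}, Wojtkowski \cite{Wo80}, who also treated planar examples, and Przytycki \cite{Pr83}. We prove it for our model by the method of increasing quadratic forms, or invariant cones, of Lewowicz, Wojtkowski and Markarian \cite{Le80,Wo85,Ma88}.

Our main observation is that, on a cylinder, a twist along a horizontal circle is a shear, and a twist along a sine curve is a composition of three shears. The two curves cross, so four shears make a linked twist map.

\subsection{Renormalization near the identity}
A perturbation which depends on one variable becomes small when the other variable is strongly compressed. This principle underlies \cite{Tu03,GST07,Tu15,BT19}. Gluing a fundamental domain of a small rotation into a circle is a classical renormalization, and the insertion of a map by a truncated conjugacy is familiar from the theory of the Mather invariant; see \cite{Yo95}.

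The closest work to our Section \ref{s:rescaling} is that of Berger, Gourmelon and Helfter \cite{BGH22}. They renormalize on a cylinder, realize twists, concatenate perturbations, and enlarge a fundamental domain before perturbing in it. They obtain maps of the torus, close to the identity, with positive exponents for \emph{some} smooth invariant area form. They leave the area-preserving version of their realization theorem as a question. We need such a version only for shears, where it is given by explicit formulas.

\subsection{Periodic spots}
A \emph{periodic spot} is an open set on which an iterate is the identity. It is known from \cite{GT10} and \cite{GST07} that periodic spots can be created near an elliptic point, by way of homoclinic tangencies. Section \ref{s:spot} gives a direct proof. Its first step, making the return map integrable, is as in \cite{GT10}.

\section{Proof of the main theorem}\label{s:proof}

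All maps are of class $C^\infty$. In coordinates $(x,y)$ with area form $dx\wedge dy$, a Hamiltonian $H$ generates the flow $\dot x=\partial_yH$, $\dot y=-\partial_xH$. Put $\T=\R/\Z$, and let $\bA=\T\times\R$ be the cylinder with coordinates $(t,s)$ and area form $dt\wedge ds$.

\begin{defi}
A \emph{horizontal shear} of $\bA$ is a map $(t,s)\mapsto(t+\phi(s),s)$ with $\phi:\R\to\R$. A \emph{vertical shear} is a map $(t,s)\mapsto(t,s+\psi(t))$, where $\psi:\T\to\R$ has zero mean. A \emph{four-shear map} is a composition $F_4\circ F_3\circ F_2\circ F_1$ in which $F_1,F_3$ are horizontal shears and $F_2,F_4$ are vertical shears.
\end{defi}

Thus horizontal and vertical shears are the time-one maps of Hamiltonians on $\bA$ depending only on $s$ and only on $t$, respectively. The chaotic model is built in Section \ref{s:model}:

\begin{prop}\label{model}
There exist a four-shear map $F$, a bounded open set $\Omega\subset\bA$ with $F(\Omega)=\Omega$, and a non-empty open set $\Omega'\subset\Omega$ on which $\lambda_F>0$ almost everywhere.
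\end{prop}

In Section \ref{s:rescaling} we realize it near the identity of a second cylinder $\bB=(\R/40\Z)\times\R$, with coordinates $(x,y)$ and area form $dx\wedge dy$. The length $40$ only serves to keep the constants simple.

\begin{prop}\label{rescaling}
Let $F$ be a four-shear map, let $\Omega=F(\Omega)$ be bounded and open, and let $r\ge1$. Arbitrarily $C^r$-close to the identity, there is an area-preserving diffeomorphism $g$ of $\bB$, supported in $\{|y|\le6\}$, with the following property. There exist a local diffeomorphism $\Pi:\bB\to\bA$, a bounded open set $U\subset\bB$ with $\Pi(U)=\Omega$, and a number $N$, such that every $z\in U$ has an integer $1\le n\le N$ satisfying
\begin{equation}\label{return}
g^n(z)\in U\qquad\text{and}\qquad \Pi\circ g^n=F\circ\Pi\quad\text{near }z.
\end{equation}
\end{prop}

Section \ref{s:spot} provides a place in $\M$ where $g$ can be inserted:

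\begin{prop}\label{spot}
Let $V$ be a neighborhood of a non-hyperbolic periodic point of $f\in\Diff^\infty_\omega(\M)$, and let $r\ge1$. Arbitrarily $C^r$-close to $f$, there is $f_1\in\Diff^\infty_\omega(\M)$, equal to $f$ outside $V$, with the following property. For some open disc $\Delta\subset V$ and some $q\ge1$, the sets $\Delta,f_1(\Delta),\dots,f_1^{q-1}(\Delta)$ are pairwise disjoint and $f_1^q=\id$ on $\Delta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a relatively compact neighborhood $V$ of $P$. It is enough to find, for each finite $r\ge1$, arbitrarily $C^r$-small perturbations supported in $V$ which have positive metric entropy.

Apply Proposition \ref{rescaling} to the map $F$ of Proposition \ref{model}, and let $z\in U$. Iterating \eqref{return}, we get times $k\le n_k\le Nk$ such that $g^{n_k}(z)\in U$ and $\Pi\circ g^{n_k}=F^k\circ\Pi$ near $z$. The differential of $\Pi$ and its inverse are bounded on the relatively compact set $U$. Hence $\|DF^k(\Pi(z))\|\le C\|Dg^{n_k}(z)\|$ with $C$ independent of $k$, and so
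\[
\lambda_g(z)\ge\lambda_F(\Pi(z))/N .
\]
The preimage of a null set by a local diffeomorphism is null. Therefore $\lambda_g>0$ almost everywhere on the non-empty open set $U\cap\Pi^{-1}(\Omega')$.

Now take $f_1$, $\Delta$ and $q$ from Proposition \ref{spot}. In a Darboux chart centered at a point of $\Delta$, and for $\rho>0$ small, the map
\[
(x,y)\mapsto\rho\sqrt{7+y}\;e^{-2\pi ix/40}
\]
embeds $\{|y|<7\}\subset\bB$ into $\Delta$ with constant Jacobian. Transport $g$ by this embedding and extend it by the identity, to obtain $\tilde g\in\Diff^\infty_\omega(\M)$. The embedding does not depend on $g$, so $\hat f=f_1\circ\tilde g$ can be made arbitrarily $C^r$-close to $f_1$.

Since $\tilde g$ preserves $\Delta$ and is the identity on $f_1^i(\Delta)$ for $0<i<q$, we have $\hat f^q=f_1^q\circ\tilde g=\tilde g$ on $\Delta$. Thus $\lambda_{\hat f}\ge\lambda_{\tilde g}/q>0$ almost everywhere on a non-empty open subset of $\Delta$, and $h_\omega(\hat f)>0$.
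\end{proof}

\section{A chaotic composition of four shears}\label{s:model}

In this section we prove Proposition \ref{model}.

\subsection{A linked twist map of the cylinder}

Let $\psi(t)=3\sin2\pi t$. The derivative $\psi'$ does not vanish on $\{|\psi|\le2\}$, so we can choose a smooth function $\kappa:\T\to\R$ with
\begin{equation}\label{kappa}
\kappa\,\psi'=1\quad\text{on }\{|\psi|\le2\}.
\end{equation}
Let $L>0$ be a Lipschitz constant of $\kappa$. Define a $C^\infty$ step function by $\phi(s)=0$ for $s\le-1$, by $\phi(s)=1$ for $s\ge1$, and by
\[
\phi(s)=\frac1{1+e^{-\mu(s)}},\qquad \mu(s)=\frac{3Ls}{1-s^2},\qquad\text{for }|s|<1.
\]
On $(-1,1)$ it satisfies
\begin{equation}\label{logistic}
\phi'=\mu'\,\phi(1-\phi)\ge3L\,\phi(1-\phi)>0 .
\end{equation}
Put
\[
A(t,s)=(t+\phi(s),s),\qquad R(t,s)=(t,\psi(t)-s),\qquad G=R\circ A,\qquad F=G^2 .
\]

The map $F$ is a four-shear map. Indeed, let $S(t,s)=(t,s+\psi(t))$ and $\sigma(t,s)=(t,-s)$. Then $R=S\circ\sigma=\sigma\circ S^{-1}$, so
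\[
F=S\circ(\sigma\circ A\circ\sigma)\circ S^{-1}\circ A,
\]
and $\sigma\circ A\circ\sigma$ is the horizontal shear $(t,s)\mapsto(t+\phi(-s),s)$.

Consider the annulus $Z=\{|s|<1\}$ and the bounded open set $\Omega=Z\cup R(Z)$. The map $A$ preserves $Z$. Because $t$ is taken modulo $1$, at every point $z\notin Z$ we have $A(z)=z$ and $DA(z)=\id$. The map $R$ is an involution. Hence $\Omega$ is invariant under $A$ and $R$, and so under $G$ and $F$.

\subsection{An increasing quadratic form}

Consider the field of quadratic forms
\[
Q_0=dt\,ds-\kappa(t)\,ds^2 ,
\]
whose value on a vector $(\xi_1,\xi_2)$ at $(t,s)$ is $\xi_1\xi_2-\kappa(t)\xi_2^2$. On $Z\cap R(Z)$ we have $|s|<1$ and $|\psi(t)-s|<1$, so $|\psi(t)|<2$. There, \eqref{kappa} gives
\[
R^*Q_0=(\psi'dt-ds)\big(dt-\kappa\,(\psi'dt-ds)\big)=(\psi'dt-ds)\,\kappa\,ds=Q_0 .
\]
We can therefore define $Q$ on $\Omega$ by $Q=Q_0$ on $Z$ and $Q=R^*Q_0$ on $R(Z)$. Its coefficients are smooth and bounded, and $R^*Q=Q$.

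\begin{lemm}\label{monotone}
We have $F^*Q\ge Q$ on $\Omega$. Moreover, there are $\delta>0$ and an open neighborhood $\Omega'\subset Z$ of $(0,0)$ on which $F^*Q\ge(1+\delta)Q$.
\end{lemm}

\begin{proof}
On $Z$ we compute
\[
A^*Q=(dt+\phi'ds)\,ds-\kappa(t+\phi)\,ds^2=Q+c\,ds^2,
\qquad
c(t,s)=\phi'(s)+\kappa(t)-\kappa(t+\phi(s)).
\]
The identity $A^*Q=Q+c\,ds^2$ also holds on $\Omega\setminus Z$, where $A^*Q=Q$ and $c=0$. Since $\kappa$ is $1$-periodic,
\[
|\kappa(t+\phi)-\kappa(t)|\le L\min(\phi,1-\phi)\le2L\,\phi(1-\phi).
\]
By \eqref{logistic}, it follows that $c>0$ on $Z$. Now $G^*Q=A^*R^*Q=Q+c\,ds^2$, and pulling back once more gives
\begin{equation}\label{squares}
F^*Q-Q=c\,ds^2+(c\circ G)\,\big(d(s\circ G)\big)^2\ge0 .
\end{equation}

The points $(0,0)$ and $G(0,0)=(\frac12,0)$ lie in $Z$, so both coefficients in \eqref{squares} are positive at $(0,0)$. The linear forms $ds$ and $d(s\circ G)$ are independent there, because $\partial_t(s\circ G)(0,0)=\psi'(\frac12)\ne0$. Thus $F^*Q-Q$ is positive definite at $(0,0)$. For $\delta>0$ small, $F^*Q-Q-\delta Q$ is then positive definite near this point.
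\end{proof}

\subsection{Positivity of the Lyapunov exponent}

For $z\in\Omega$, let $m_n(z)$ be the number of times $0\le i<n$ with $F^i(z)\in\Omega'$. The set $\Omega$ has finite area, so by the ergodic theorem $\nu(z)=\lim m_n(z)/n$ exists almost everywhere. The invariant set $E=\{\nu=0\}$ satisfies $\mathrm{area}(E\cap\Omega')=\int_E\nu=0$. Hence $\nu>0$ almost everywhere on $\Omega'$.

At $z=(t,s)\in\Omega'$, the vector $\xi=(1+\kappa(t),1)$ has $Q(\xi)=1$. By Lemma \ref{monotone} and the boundedness of the coefficients of $Q$,
\[
(1+\delta)^{m_n(z)}\le Q\big(DF^n(z)\xi\big)\le C\,\|DF^n(z)\|^2 ,
\]
with $C$ independent of $n$. Therefore $\lambda_F\ge\frac12\,\nu\log(1+\delta)>0$ almost everywhere on $\Omega'$. This proves Proposition \ref{model}.\qed

\section{Exact rescaling of shears}\label{s:rescaling}

In this section we prove Proposition \ref{rescaling}. We use a slow flow around $\bB$, whose speed alternates between a small value $a$ and a much smaller value $b$. The orbits of its time-one map near $\{y=0\}$ are parametrized by points of $\bA$. A unit square of $\bA$ appears in $\bB$ with width $a$ and height $b$ where the speed is $a$, and with width $b$ and height $a$ where the speed is $b$. Vertical shears are small perturbations in the first kind of region, and horizontal shears are small in the second.

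Write $F=F_4\circ F_3\circ F_2\circ F_1$. Each $F_j$ is the time-one map of a Hamiltonian $h_j$, which depends only on $s$ for $j$ odd and only on $t$ for $j$ even. Put $\Omega_0=\Omega$ and $\Omega_j=F_j(\Omega_{j-1})$. These open sets are bounded, and $\Omega_4=\Omega$.

\subsection{Time-energy coordinates and choice of the parameters}

Let $x_j=10j$ for $0\le j\le4$, so that $x_4=x_0$ in $\R/40\Z$. Fix two smooth functions:
\begin{itemize}
\item $\chi:\R\to[0,1]$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$;
\item $\beta:\R/40\Z\to[0,1]$, which on $\{|x-x_j|\le3\}$ equals $0$ for $j$ odd and $1$ for $j$ even.
\end{itemize}
For $0<b<a<\frac1{10}$, put $v=b+(a-b)\beta$, so that $b\le v\le a$. For fixed $a$, the integral $\int_0^{40}dx/v$ is continuous in $b$ and tends to infinity as $b\to0$. It is therefore an integer for arbitrarily small values of $b$, and we use only these values. Then
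\[
\Pi:\bB\to\bA,\qquad
\Pi(x,y)=\Big(\int_0^x\frac{du}{v(u)}\bmod1,\ \ \frac{v(x)\,y}{ab}\Big)
\]
is well defined, and $\Pi^*(dt\wedge ds)=(ab)^{-1}dx\wedge dy$. So $\Pi$ is a local diffeomorphism, and for every Hamiltonian $h$ on $\bA$ it sends the flow of $ab\,h\circ\Pi$ to the flow of $h$.

Let $T$ and $K_j$, $1\le j\le4$, be the time-one maps of the respective Hamiltonians
\[
H_0=v(x)\,y\,\chi(y/2)
\qquad\text{and}\qquad
H_j=ab\;\chi(x-x_j)\,\chi(y)\;h_j\circ\Pi .
\]
All of them are supported in $\{|y|\le6\}$. We have $\|H_0\|_{C^{r+1}}=O(a)$, uniformly in $b$. On $\{|x-x_j|\le3\}$,
\[
h_j\circ\Pi(x,y)=
\begin{cases}
h_j(y/a)&\text{for $j$ odd},\\[2pt]
h_j\big(t_j+(x-x_j)/a\big)&\text{for $j$ even},
\end{cases}
\]
where $t_j\in\T$ is a constant. The parameter $b$ enters these expressions only through $t_j$, which ranges over a compact set. Hence
\[
\|H_j\|_{C^{r+1}}\le C(a,r)\,b,\qquad 1\le j\le4,
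\]
with $C(a,r)$ independent of $b$.

\emph{We first choose $a$ small, and then $b$ small.} In this way $T$ and the $K_j^{\pm1}$ become as $C^r$-close to the identity as we wish. We also require that every $\Omega_j$ lie in $\{|s|<1/a\}$, and that the five Hamiltonian vector fields have norm less than $\frac1{10}$.

\begin{lemm}\label{three}
The following properties hold.
\begin{enumerate}
\item[(i)] The open set $W=\Pi^{-1}\{|s|<1/a\}$ lies in $\{|y|<1\}$ and is $T$-invariant. On $W$ we have $\Pi\circ T=\Pi$, and $T$ increases $x$ by an amount in $[b,a]$.
\item[(ii)] We have $\Pi\circ K_j=F_j\circ\Pi$ on $\{|x-x_j|<1,\ |y|<1\}$.
\item[(iii)] The map $g_j=K_j\circ T\circ K_j^{-1}$ equals $T$ on $\{|x-x_{j-1}|<1\}$ and on $\{|x-x_j|<1\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) We have $W=\{v(x)|y|<b\}\subset\{|y|<1\}$. On $\{|y|<4\}$ the Hamiltonian $H_0$ is $v(x)y$. Its flow there preserves $v(x)y$ and satisfies $\dot x=v(x)$. So it preserves $W$, where it projects by $\Pi$ to $\dot t=1$, $\dot s=0$. The latter flow has period $1$.

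(ii) A trajectory of $H_j$ starting in this box stays, up to time $1$, in $\{|x-x_j|<2,\ |y|<2\}$. There $H_j=ab\,h_j\circ\Pi$.

(iii) The first assertion holds because $K_j=\id$ on $\{|x-x_{j-1}|<2\}$. For the second, consider the strip $\{|x-x_j|<\frac32\}$. As $v$ is constant on $\{|x-x_j|\le3\}$, the map $T$ preserves $y$ on this strip. If $|y|\le3$, then $T(x,y)=(x+v(x_j),y)$, which changes neither $\Pi$ nor $\chi(x-x_j)$. If $|y|>3$, then $H_j$ and $H_j\circ T$ both vanish. So $H_j\circ T=H_j$ on the strip. Being symplectic, $T$ sends each trajectory of $H_j$ contained in the strip to a trajectory of $H_j$. For $z\in\{|x-x_j|<1\}$, this applies to the trajectory from $K_j^{-1}(z)$ to $z$, and gives $K_j\circ T\circ K_j^{-1}(z)=T(z)$.
\end{proof}

\subsection{The perturbation and its iterations}

Define
\[
g=g_j\quad\text{on }\{x_{j-1}\le x\le x_j\},\qquad1\le j\le4 .
\]
By (iii) these definitions agree, and $g=g_j$ on the larger open strip $\{x_{j-1}-1<x<x_j+1\}$. Thus $g$ is smooth, preserves $dx\wedge dy$, is the identity for $|y|\ge6$, and is as $C^r$-close to the identity as we wish. In particular it is a diffeomorphism. Put
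\[
U_j=\{|x-x_j|<\tfrac12\}\cap\Pi^{-1}(\Omega_j)\subset W,
\qquad U=U_0=U_4 .
\]
For $|x|<\frac12$ we have $\Pi(x,y)=(x/a\bmod1,\,y/b)$. So $\Pi$ maps this strip onto $\bA$, and $\Pi(U)=\Omega$.

Let $z\in U_{j-1}$. By (i), its $T$-orbit stays in $W$ and moves to the right by steps between $b$ and $a$. It first reaches $\{x_j\le x<x_j+a\}$ at a time $1\le n\le11/b$. Since $K_j=\id$ near $z$, we have $g_j^i=K_j\circ T^i$ near $z$ for every $i$. The map $K_j$ moves points by less than $\frac1{10}$. So the points $g_j^i(z)$, $0\le i\le n$, lie in the open strip where $g=g_j$, and the last one lies in $\{|x-x_j|<\frac12\}$. Therefore $g^n=K_j\circ T^n$ near $z$. By (ii) and (i),
\[
\Pi\circ g^n=F_j\circ\Pi\circ T^n=F_j\circ\Pi\quad\text{near }z,
\]
and in particular $g^n(z)\in U_j$.

Applying this for $j=1,2,3,4$ in turn gives \eqref{return} with $N=44/b$. This proves Proposition \ref{rescaling}.\qed

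\section{Creation of a periodic spot}\label{s:spot}

It remains to prove Proposition \ref{spot}. The \emph{return map} at a periodic point of least period $p$ is the germ of $f^p$ at that point, written in a Darboux chart centered there.

\subsection{Local modifications of the return map}

We use the following standard cut-off lemma.

\begin{lemm}\label{cutoff}
Let $\Phi$ be the return map at a periodic point, let $V$ be a neighborhood of this point, and let $r\ge1$ and $\varepsilon>0$. A conservative perturbation of $f$, supported in $V$ and of $C^r$-size less than $\varepsilon$, can replace $\Phi$ by either of the following:
\begin{enumerate}
\item[(a)] $\Phi\circ B$, for any $B\in SL(2,\R)$ close enough to the identity;
\item[(b)] any symplectic germ $\Psi$ with $\Psi(z)=\Phi(z)+O(|z|^{r+1})$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $w=B$ in case (a), and $w=\Phi^{-1}\circ\Psi$ in case (b). Shrink $V$ so that its closure contains no other point of the periodic orbit. It suffices to find a symplectic diffeomorphism $u$, supported in $V$, close to the identity in $C^r$, and equal to $w$ near $0$. The perturbation is then $f\circ u$.

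Since $Dw(0)$ is close to the identity, $w:(x,y)\mapsto(X,Y)$ is given near $0$ by a generating function $\Gamma$ with $\Gamma(0)=0$:
\[
X=x+\partial_Y\Gamma(x,Y),\qquad y=Y+\partial_x\Gamma(x,Y).
\]
Conversely, a $C^{r+1}$-small function supported in a disc defines by these formulas a symplectic diffeomorphism, supported in that disc and $C^r$-close to the identity. Let $u$ be defined by $\Gamma_\eta(z)=\chi(|z|/\eta)\,\Gamma(z)$, with $\eta>0$ small and $\chi$ as in Section \ref{s:rescaling}.

In case (a) we fix $\eta$; the function $\Gamma$ is a quadratic form which tends to $0$ as $B\to\id$. In case (b) we have $\Gamma=O(|z|^{r+2})$, so $\|\Gamma_\eta\|_{C^{r+1}}=O(\eta)$, and we let $\eta\to0$.
\end{proof}

Every non-hyperbolic matrix of $SL(2,\R)$ is a limit of conjugates of irrational rotations, and also a limit of conjugates of rational rotations. This is clear if it is conjugate to a rotation. Otherwise it is conjugate to $\pm\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ with $e=\pm1$, which is the limit of the elliptic matrices $\pm\left(\begin{smallmatrix}1&e\\-e\eta&1-\eta\end{smallmatrix}\right)$ as $\eta\to0^+$.

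We write $z=\sqrt{I/\pi}\,e^{-2\pi i\theta}$ for the symplectic polar coordinates, in which $\theta\in\T$ and the area form is $d\theta\wedge dI$.

\begin{fact}[Birkhoff normal form, see {\cite[Appendix 7]{Arn89}}]\label{bnf}
Let $\Phi$ be a smooth symplectic germ fixing $0\in\R^2$, with $D\Phi(0)$ conjugate to an irrational rotation. For every $r$ there are smooth symplectic coordinates centered at $0$ and a real polynomial $\alpha$ such that $\Phi(z)=\Psi(z)+O(|z|^{r+1})$, where
\[
\Psi(\theta,I)=(\theta+\alpha(I),I).
\]
\end{fact}

\subsection{Proof of Proposition \ref{spot}}

We make three successive perturbations. Each is supported in $V$ and is arbitrarily $C^r$-small.

By Lemma \ref{cutoff}(a), we first make the differential of the return map at the given point $P$ conjugate to an irrational rotation. By Fact \ref{bnf} and Lemma \ref{cutoff}(b), we then make this return map equal to $\Psi$.

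We claim that $V$ now contains a periodic point $P'$ whose return map is \emph{linear} and non-hyperbolic in some Darboux chart. If $\alpha$ is constant, take $P'=P$. Otherwise there are arbitrarily small $I_0>0$ such that $\alpha'(I_0)\ne0$ and $\alpha(I_0)$ is a rational number $l/m$, written in lowest terms. The point $P'$ with coordinates $(\theta,I)=(0,I_0)$ is periodic. With $\theta$ regarded as a real coordinate near $0$, its return map is
\[
\Psi^m(\theta,I)=(\theta+H'(I),I),
\qquad\text{where }H(I)=\int_{I_0}^I\big(m\alpha(J)-l\big)\,dJ .
\]
Since $H(I_0)=H'(I_0)=0$ and $H''(I_0)\ne0$, we can write $H=\pm\frac12Y^2$ near $I_0$, where $Y=Y(I)$ is smooth, $Y(I_0)=0$ and $Y'(I_0)\ne0$. Put $X=\theta/Y'(I)$. Then $dX\wedge dY=d\theta\wedge dI$. As $H'=\pm YY'$, the return map becomes
\[
(X,Y)\mapsto(X\pm Y,\,Y),
\]
which proves the claim.

Finally, we apply Lemma \ref{cutoff}(a) at $P'$, in the chart given by the claim. The return map becomes a linear map conjugate to a rational rotation. For the resulting map $f_1$, all points of a punctured neighborhood of $P'$ are periodic, with the same least period $q$. A small enough disc $\Delta$ around one of them has the required properties. This proves Proposition \ref{spot} and completes the proof of Theorem \ref{main}.\qed

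\end{document}
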